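\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,square,semicolon]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\LP}{\mathrm{LP}}

\title{Normal-Form Correlated Equilibria in PPAD via One-Shot Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheval, Horn, Paul and Shirmohammadi recently proved that finding an exact
normal-form correlated equilibrium (NFCE) of quadratic support in an
extensive-form game with perfect recall is in PPAD, for any number of players.
We give a simpler proof with the same support bound. We let every recommended
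plan act optimally at the information sets that it avoids. Obedience can then be
enforced by one-shot deviation inequalities alone, and their number is one less
than the support bound. A basic solution of the resulting linear program is
both sparse and exact, so a single program replaces the separate compression and
reweighting stages of the original proof.
\end{abstract}

\paragraph{AI disclosure.} This note and its proofs were written by an AI model.

{\footnotesize\tableofcontents}

\section{Introduction}

In a correlated equilibrium \citep{aumann1974}, a mediator draws a strategy
profile and tells each player only their own component, and nobody gains by
disobeying. When the game is a tree and the recommendations are complete plans,
the resulting notion is the normal-form correlated equilibrium (NFCE). Its
defining linear system has exponentially many variables and constraints, and the
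complexity of finding a solution is a long-standing question
\citep{papadimitriou2008,vonstengel2008}.

\citet{cheval2026} place this problem in PPAD. They start from a very accurate
approximate Nash equilibrium and turn it into an exact NFCE in two stages. The
first stage compresses the product distribution while preserving \emph{all}
deviation gains. For this they compute a basis for the directions of each
player's realization polytope and project the payoffs onto it. The second stage
reweights the compressed support. It uses one linear program of exponential size
to show that exact weights exist, and an equivalent compact program with
dynamic-programming variables to find them.

Both stages have to deal with the exponentially many plans to which a player may
deviate. We remove these deviations at the outset. By the one-shot deviation
principle, a plan is optimal if no change of a single action helps at any
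information set, including the sets that the plan itself avoids. This condition
is stronger than optimality, and the plans in a Nash equilibrium can violate it
badly. However, a plan's actions at avoided sets affect no outcome, so we are free
to fill them in by backward induction. The approximate Nash equilibrium then
nearly satisfies an explicit system of quadratically many inequalities, every
exact solution of which is an NFCE. What remains is to take basic solutions of
that system.

\subsection*{Related Work}

\paragraph{Computation of correlated equilibria.}
Exact correlated equilibria can be found in polynomial time in succinct games
that have polynomially many strategies per player and efficiently computable
expected payoffs \citep{papadimitriou2008,jiang2015}. For multilinear games on
general polytopes, finding one of prescribed polynomial support is PPAD-hard
\citep{anagnostides2026}. For game trees, the only earlier proof of
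Theorem~\ref{thm:main} that we know is that of \citet{cheval2026}. We take three
ideas from it: starting from the approximate equilibrium of \citet{etessami2021},
making the players pure one at a time, and choosing the accuracy by a determinant
bound. Our contribution is the choice of inequalities and the completion of the
plans that makes this choice work. The realization polytopes, the projected
payoffs and the reweighting stage are then not needed.

\paragraph{One-shot deviations.}
The principle goes back to dynamic programming \citep{blackwell1965}; see
\citet{hendon1996} for games with imperfect information. The values $Q_w$ below
are the counterfactual values of \citet{zinkevich2007}, and computing a best
response by backward induction is classical \citep{wilson1972}.

\paragraph{Support bounds.}
Bounding the support of a correlated equilibrium by the number of incentive
constraints is standard \citep{germano2007}. As \citet{cheval2026} point out, the
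existence of NFCEs of quadratic support follows from \citet{stein2007}.
Fixing independent random variables one by one, and keeping a basic solution after
each step, is the method of \citet{koller1994}. Small mixed strategies equivalent
to a given behavioral strategy are due to \citet{koller1996}. We obtain them from
nested intervals, as in arithmetic coding, and claim no novelty for that device.

\subsection{Overview of Main Results}

Consider a game with $n$ players and $N$ leaves. Let $\mathcal I_i$ be the family
of information sets of player $i$, let $A(I)$ be the set of actions at $I$, and put
\[
d_i:=\sum_{I\in\mathcal I_i}(|A(I)|-1),\qquad K:=1+\sum_{i=1}^n d_i(d_i+1).
\]
An equilibrium is output as a list of pure profiles with rational probabilities.

\begin{theorem}[\citealp{cheval2026}]\label{thm:main}
Given a rational extensive-form game with perfect recall, with $n$ part of the
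input, the problem of finding an exact NFCE is in PPAD. The reduction returns a
rational NFCE supported on at most $K\le 1+N(N-1)$ profiles.
\end{theorem}

\begin{corollary}\label{cor:existence}
Each such game has an exact NFCE with at most $K$ profiles in its support and
rational probabilities of polynomial bit length.
\end{corollary}

As in the original proof, we use the PPAD membership of approximate Nash
equilibrium (Theorem~\ref{thm:nash}) and polynomial-time linear programming.
Everything else is proved here. The separate hardness theorem of
\citet{cheval2026} is outside the scope of this note.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Extensive-form games.}
The game is an explicitly given finite tree with leaf set $Z$. Chance
probabilities and payoffs $u_i(z)$ are rationals written in binary, and $p_c(z)$
denotes the product of the chance probabilities on the path to $z$. The
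\emph{history} $h_i(v)$ of a node $v$ lists, in order, the pairs $(I,a)$ such that
player $i$ takes action $a$ at $I\in\mathcal I_i$ on the way to $v$.
\emph{Perfect recall} means that all nodes of a set $I\in\mathcal I_i$ have the
same history for player $i$, which we denote by $h(I)$. Hence, whenever $(I,a)$
occurs in a history, the part before it is $h(I)$. In particular, no information
set occurs twice in a history. We say that $J$ \emph{follows} $I$ if $I$ occurs in
$h(J)$.

\paragraph{Strategies and expected payoffs.}
A \emph{plan} $\sigma\in\Sigma_i$ selects an action $\sigma(I)\in A(I)$ at each
$I\in\mathcal I_i$. It \emph{agrees} with a sequence of pairs if $\sigma(I)=a$ for
every pair $(I,a)$ in the sequence, and it \emph{allows} $I$ if it agrees with
$h(I)$. Let $\chi_i(\sigma,z)$ be $1$ if $\sigma$ agrees with $h_i(z)$, and $0$
otherwise. We extend $\chi_i$ linearly to mixed strategies, identifying a plan
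with its point mass. For a behavioral strategy $\beta_i$ we set
$\chi_i(\beta_i,z):=\prod_{(I,a)\in h_i(z)}\beta_i(I)(a)$.

A profile $x$ of independent strategies presents player $i$ with the
\emph{leaf weights}
\[
w_i^x(z):=p_c(z)\,u_i(z)\prod_{j\ne i}\chi_j(x_j,z),
\]
and gives that player the payoff $U_i(x)=\sum_z\chi_i(x_i,z)\,w_i^x(z)$. For
arbitrary weights $w\in\mathbb R^Z$ and $\sigma\in\Sigma_i$, write
$L_w(\sigma):=\sum_z\chi_i(\sigma,z)\,w(z)$. Thus
$U_i(\sigma,x_{-i})=L_w(\sigma)$ when $w=w_i^x$.

\paragraph{Equilibria.}
A behavioral profile $\beta$ is a \emph{weak $\epsilon$-Nash equilibrium} if
$U_i(\sigma,\beta_{-i})\le U_i(\beta)+\epsilon$ for all $i$ and all
$\sigma\in\Sigma_i$. A distribution $\mu$ on pure profiles is an \emph{NFCE} if
\[
\sum_{\tau:\,\tau_i=\sigma}\mu(\tau)\bigl[U_i(\sigma',\tau_{-i})-U_i(\tau)\bigr]\le0
\qquad\text{for all $i$ and all $\sigma,\sigma'\in\Sigma_i$.}
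\]
Equivalently, for each player $i$ and each plan $\sigma$ that $\mu$ recommends to $i$,
\begin{equation}\label{eq:nfce}
\sigma\text{ maximizes }L_w,\quad\text{where }
w=\sum_{\tau:\,\tau_i=\sigma}\mu(\tau)\,w_i^\tau .
\end{equation}

\paragraph{One-shot gains.}
Fix a player $i$, weights $w$, a plan $\sigma\in\Sigma_i$, a set
$I\in\mathcal I_i$ and an action $a\in A(I)$. Let $Q_w(\sigma,I,a)$ be the total
weight of the leaves $z$ such that $(I,a)$ occurs in $h_i(z)$ and $\sigma$ agrees
with the part of $h_i(z)$ after it. The \emph{one-shot gain} is
\[
G_w(\sigma,I,a):=Q_w(\sigma,I,a)-Q_w(\sigma,I,\sigma(I)).
\]
It is a linear form in $w$ with coefficients in $\{-1,0,1\}$, and it is defined
whether or not $\sigma$ allows $I$. We use two properties.
\begin{enumerate}
\item[(P1)] $Q_w(\sigma,I,a)$ depends on $\sigma$ only through its actions at the
sets that follow $I$.
\item[(P2)] Changing the action of $\sigma$ at $I$ to $a$ adds $G_w(\sigma,I,a)$
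to $L_w(\sigma)$ if $\sigma$ allows $I$, and adds $0$ otherwise.
\end{enumerate}
The first is immediate from the definition. For the second, consider the leaves
whose history contains $I$. By perfect recall, all these histories begin with
$h(I)$. So these leaves contribute $Q_w(\sigma,I,\sigma(I))$ to $L_w(\sigma)$ if
$\sigma$ allows $I$, and nothing otherwise. The contribution of the other leaves
does not depend on $\sigma(I)$.

\section{PPAD Algorithm}

\subsection{Overview of the algorithm}

We first state the ingredients and the algorithm; the proofs follow in
Sections~\ref{sec:one-shot}--\ref{sec:epsilon}.

Multiplying all payoffs by the product of the denominators in the input does not
change the set of NFCEs. We may therefore assume that all numbers $u_i(z)$ and
$p_c(z)u_i(z)$ are integers. Set
\[
B:=1+\sum_{i,z}p_c(z)\,|u_i(z)|,\qquad \epsilon:=\tfrac12(KB)^{-K}.
\]
Both numbers have polynomial bit length.

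\begin{theorem}[{\citealp[Theorem~19]{etessami2021}}]\label{thm:nash}
The following problem is in PPAD: given a game with perfect recall and any number
of players, and a positive rational $\epsilon$ in binary, find a rational
behavioral weak $\epsilon$-Nash equilibrium of polynomial bit
length.\footnote{One may take the payoffs and chance probabilities to be positive
and $n\ge3$. To arrange this, add a constant to the payoffs, delete the subtrees
below chance edges of probability zero, and add idle players. A solution of the
modified game, extended arbitrarily to deleted information sets, is a solution of
the original game.}
\end{theorem}

\begin{lemma}[One-shot deviation principle]\label{lem:one-shot}
Fix a player and rational weights $w$.
\begin{enumerate}
\item[(a)] If $G_w(\sigma,I,a)\le0$ for all $I$ and $a$, then $\sigma$ maximizes $L_w$.
\item[(b)] A plan satisfying the hypothesis of (a) can be found in polynomial time.
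\end{enumerate}
\end{lemma}

The next lemma is where the plans are completed at the sets they avoid.

\begin{lemma}\label{lem:mixture}
From a rational behavioral weak $\epsilon$-Nash equilibrium $\beta$, one can
compute in polynomial time a rational mixed profile $\alpha$ such that, for every
$i$, the support $\mathcal A_i$ of $\alpha_i$ has at most $d_i+1$ plans and
\[
\alpha_i(\sigma)\,G_{w_i^\alpha}(\sigma,I,a)\le\epsilon
\qquad\text{for all }\sigma\in\mathcal A_i,\ I\in\mathcal I_i,\ a\in A(I).
\]
\end{lemma}

\paragraph{The linear program.}
Take one row for each tuple $(i,\sigma,I,a)$ with $\sigma\in\mathcal A_i$,
$I\in\mathcal I_i$ and $a\in A(I)\setminus\{\sigma(I)\}$. The number of these rows is
\[
D=\sum_i|\mathcal A_i|\,d_i\le K-1 .
\]
To a mixed profile $x\in\prod_j\Delta(\mathcal A_j)$ associate the column
$F(x)\in\mathbb R^D$ with entries
\[
F_{i,\sigma,I,a}(x):=x_i(\sigma)\,G_{w_i^x}(\sigma,I,a).
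\]
The weights $w_i^x$ do not depend on $x_i$ and are linear in each other $x_j$, so
$F$ is linear in each player's strategy. Lemma~\ref{lem:mixture} says that
$F(\alpha)\le\epsilon\mathbf 1$. For a nonempty finite set $S$ of such profiles,
consider
\begin{equation}\tag*{$\LP(S)$}
\text{minimize } t\quad\text{subject to}\quad
\sum_{x\in S}\mu(x)F(x)+y=t\mathbf 1,\qquad
\sum_{x\in S}\mu(x)=1,\qquad \mu,\,y,\,t\ge0,
\end{equation}
where $y\in\mathbb R^D$ is a vector of slack variables. This program is feasible
and bounded, and it is in standard form with $D+1\le K$ linearly independent
equations. A basic solution therefore has at most $K$ nonzero variables. For
rational data, an optimal basic solution can be found in polynomial time
\citep{gls1988}.

\begin{algorithm}[htbp]
\caption{From an approximate Nash equilibrium to an exact NFCE}\label{alg:main}
\begin{algorithmic}[1]
\Require A rational behavioral weak $\epsilon$-Nash equilibrium $\beta$
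\State Compute $\alpha$ by Lemma~\ref{lem:mixture}, and let $\mu$ be the point mass at $\alpha$.
\For{$k=1,\ldots,n$}
  \State $S\gets\{(\sigma,x_{-k}):x\in\operatorname{supp}(\mu),\ \sigma\in\mathcal A_k\}$.
  \State $(\mu,y,t)\gets$ an optimal basic solution of $\LP(S)$.
\EndFor
\State \Return $\mu$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:loop}
Algorithm~\ref{alg:main} runs in polynomial time. In its last round, $S$ consists
of pure profiles and $t\le\epsilon$.
\end{lemma}

\begin{lemma}\label{lem:exact}
Let $S$ consist of pure profiles, and let $(\mu,y,t)$ be a basic feasible solution
of $\LP(S)$ with $t\le\epsilon$. Then $\mu$ is an exact NFCE.
\end{lemma}

\subsection{One-shot deviations suffice}\label{sec:one-shot}

\begin{proof}[Proof of Lemma~\ref{lem:one-shot}]
(a) Turn $\sigma$ into any other plan $\sigma'$ one information set at a time, in
order of increasing length of $h(I)$. When $I$ is treated, the current plan still
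equals $\sigma$ at $I$ and at all sets that follow $I$. By (P1) and (P2), this
step adds either $0$ or $G_w(\sigma,I,\sigma'(I))\le0$ to $L_w$. Hence
$L_w(\sigma')\le L_w(\sigma)$.

(b) Treat the sets in the opposite order, and let $\sigma(I)$ be an action
maximizing $Q_w(\sigma,I,\cdot)$. By (P1), these values depend only on actions
that have already been chosen.
\end{proof}

\subsection{Small mixed strategies with small gains}

\begin{proof}[Proof of Lemma~\ref{lem:mixture}]
Fix $i$, put $w:=w_i^\beta$, and let $s$ be the plan given by
Lemma~\ref{lem:one-shot}(b) for $w$.

We assign an interval $T(h)$ to each history $h$ of player $i$. The empty history
gets $[0,1)$. For each $I\in\mathcal I_i$, cut $T(h(I))$ into consecutive
half-open intervals $T(h(I)\cdot(I,a))$, $a\in A(I)$, in the proportions
$\beta_i(I)(a)$. For $\theta\in[0,1)$, define the plan
\[
\sigma_\theta(I):=
\begin{cases}
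a&\text{if }\theta\in T(h(I)\cdot(I,a)),\\
s(I)&\text{if }\theta\notin T(h(I)).
\end{cases}
\]
Let $\alpha_i$ be the law of $\sigma_\theta$ for uniform $\theta$. Each set $I$
creates at most $|A(I)|-1$ new cut points. So $[0,1)$ splits into at most $d_i+1$
intervals on which $\sigma_\theta$ is constant. The denominators of the cut points
divide the product of the denominators in $\beta_i$, so $\alpha_i$ is computable
in polynomial time.

By induction on the length of $h$, the plan $\sigma_\theta$ agrees with $h$ if and
only if $\theta\in T(h)$. Hence $\chi_i(\alpha_i,z)$ is the length of $T(h_i(z))$,
which is $\chi_i(\beta_i,z)$. Since this holds for every player, we have
$w_i^\alpha=w$ and $U_i(\alpha)=U_i(\beta)$.

Now take $\sigma=\sigma_\theta\in\mathcal A_i$, a set $I$ and an action $a$.

\emph{Case 1: $\sigma$ does not allow $I$.} Then $\theta$ lies outside $T(h(I))$,
and hence outside $T(h(J))\subseteq T(h(I))$ for every $J$ that follows $I$. So
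$\sigma$ equals $s$ at $I$ and at all such $J$. By (P1),
$G_w(\sigma,I,a)=G_w(s,I,a)\le0$.

\emph{Case 2: $\sigma$ allows $I$.} The plan $s$ maximizes $L_w$, so (P2) gives
$G_w(\sigma,I,a)\le L_w(s)-L_w(\sigma)$. All terms of the following sum are
nonnegative, and therefore
\[
\alpha_i(\sigma)\,G_w(\sigma,I,a)
\le\sum_{\rho\in\mathcal A_i}\alpha_i(\rho)\bigl[L_w(s)-L_w(\rho)\bigr]
=U_i(s,\beta_{-i})-U_i(\beta)\le\epsilon.\qedhere
\]
\end{proof}

\subsection{Solving the LP player by player}

\begin{proof}[Proof of Lemma~\ref{lem:loop}]
After round $k$, every profile $x$ in the support of $\mu$ has $x_j$ pure for
$j\le k$ and $x_j=\alpha_j$ for $j>k$. We show by induction that
$\sum_x\mu(x)F(x)\le\epsilon\mathbf 1$. Before the first round, this is
Lemma~\ref{lem:mixture}. In round $k$, give the profile $(\sigma,x_{-k})$ the
weight $\mu(x)\alpha_k(\sigma)$. As $F$ is linear in the strategy of player $k$,
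the average of $F$ is unchanged. So $\LP(S)$ has a feasible solution with
$t=\epsilon$, and the optimal solution has $t\le\epsilon$, which completes the
induction.

Each round starts from at most $K$ profiles, so $|S|\le K(d_k+1)$. Each column
$F(x)$ is computed by its defining formula from the game, pure plans and the
strategies $\alpha_j$. It does not involve the weights found in earlier rounds,
so all $n$ programs have polynomial size.
\end{proof}

\subsection{Why the last solution is exact}\label{sec:epsilon}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
For a pure profile $\tau$, each weight $w_i^\tau(z)$ is $0$ or $p_c(z)u_i(z)$.
Thus all coefficients of $\LP(S)$ are integers of absolute value at most $B$. By
Cramer's rule, $t$ is an integer divided by the determinant of the basis matrix.
This determinant has absolute value at most $(D+1)!\,B^{D+1}\le(KB)^K$. Since
$0\le t\le\epsilon<(KB)^{-K}$, we get $t=0$.

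Let $\sigma\in\mathcal A_i$, and let $w$ be as in \eqref{eq:nfce}. For every $I$
and every $a\ne\sigma(I)$, linearity of the gain in the weights gives
\[
G_w(\sigma,I,a)=\sum_{\tau\in S}\mu(\tau)\,F_{i,\sigma,I,a}(\tau)\le t=0 .
\]
For $a=\sigma(I)$ the gain is zero. By Lemma~\ref{lem:one-shot}(a), $\sigma$
maximizes $L_w$. Plans outside $\mathcal A_i$ are never recommended, so $\mu$ is
an NFCE.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:existence}]
Map the game to the instance of Theorem~\ref{thm:nash} with the accuracy
$\epsilon$ fixed above. By Lemmas~\ref{lem:loop} and~\ref{lem:exact},
Algorithm~\ref{alg:main} maps every solution $\beta$ of that instance, in
polynomial time, to a rational NFCE. This NFCE comes from a basic solution, so its
support has at most $K$ profiles. A solution $\beta$ always exists, which proves
the corollary.

A candidate output of polynomial length can be checked in polynomial time: for
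each listed recommendation, test \eqref{eq:nfce} against the maximizer provided by
Lemma~\ref{lem:one-shot}. We thus have a total NP search problem that reduces to a
problem in PPAD, and so it is in PPAD.

Finally, in a tree with $N$ leaves, the sum over all inner nodes of the number of
children minus one equals $N-1$. The information sets are disjoint and nonempty,
so $\sum_i d_i\le N-1$. Hence $K\le1+N\sum_i d_i\le1+N(N-1)$.
\end{proof}

\section{Conclusion}

The bound $K$ is the number of equations of one linear program: $d_i$ one-shot
inequalities for each of at most $d_i+1$ plans of each player $i$, and one
normalization. The output of Algorithm~\ref{alg:main} is supported in
$\prod_i\mathcal A_i$, so for two players it has at most $(d_1+1)(d_2+1)$
profiles. The same algorithm therefore also gives the membership half of the
two-player completeness theorem of \citet{cheval2026}. Our argument does not
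settle whether finding an NFCE with no restriction on its support is PPAD-hard.

\end{document}
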